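\documentclass{amsart}
\usepackage{amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}

\DeclareMathOperator{\SD}{SD}
\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\WA}{WA}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\A}{A}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sS}{\mathscr{S}}

\begin{document}

\title{\(W\!\)-graphs from \(W\!\)-graph ideals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howlett and Nguyen showed that every \(W\!\)-graph ideal in a Coxeter
group gives rise to a \(W\!\)-graph. We give a short proof of their
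theorem in its original generality, including the recursion for the
edge weights. The main simplification is a single argument that
settles strong descents, weak descents and the symmetry of the edge
weights together.
\end{abstract}

\maketitle

\section{Introduction}

Let \(\cH\) be the Hecke algebra of a Coxeter system \((W,S)\). A
\(W\!\)-graph is a graph, with coloured vertices and weighted edges,
from which one can read off the matrices of a representation
of~\(\cH\). The notion is due to Kazhdan and Lusztig \cite{KL}, who
obtained such a graph for the regular representation from a basis
fixed by the bar involution. Deodhar \cite{Deo} did the same for
certain modules induced from parabolic subalgebras.

In \cite{HN} Howlett and Nguyen brought these constructions, together
with one for Specht modules, under the common heading of
\textit{\(W\!\)-graph ideals}. Their main theorem says that the module
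attached to such an ideal has a canonical basis, and that this basis
is the vertex set of a \(W\!\)-graph which can be computed
recursively. The theorem is the starting point of \cite{Ng} and
\cite{HN2}, and Yin \cite{Yin} has given a version for unequal
parameters.

The proof in \cite{HN} begins by showing that the bar involution is
triangular, which leads to the canonical basis~\((c_w)\). The products
\(T_sc_w\) are then found by a simultaneous induction with four cases,
according as \(s\) is a strong or weak ascent or descent of~\(w\). The
recursion is extracted from one of these cases, and is used in turn to
show that the formulas come from a graph with symmetric edge weights.

Our purpose is to give a simpler proof. Once the basis has been
constructed, we need only the fact that a bar-invariant combination of
independent bar-invariant vectors is zero if its coefficients lie in
\(q\mathbb Z[q]\). Applied to the vectors \(c_y\), this gives the
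action of all ascents, without induction. Applied to the vectors
\((T_s+q^{-1})c_y\), it gives the action of all descents, and with it
the information needed for the symmetry of the weights. Neither
application depends on the other, and neither uses the recursion,
which becomes a corollary. No result of \cite{HN} is assumed.

Sections~\ref{cox} and~\ref{hecke} fix the notation. In
Section~\ref{ideals} we recall the definition of a \(W\!\)-graph ideal
and note three immediate consequences of it. The theorem is proved in
Section~\ref{construction}, and Section~\ref{earlier} compares the
proof with earlier ones and records what it owes to them.

\section{Coxeter groups}\label{cox}

Throughout, \((W,S)\) is an arbitrary Coxeter system, with length
function \(l\) and Bruhat order~\(\le\). Each element has only
finitely many others below it, and all of them are shorter. The left
weak order is defined by \(u\le_Lw\) if \(l(wu^{-1})=l(w)-l(u)\). For
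\(J\subseteq S\) we write \(D_J\) for the set of \(w\in W\) with
\(ws>w\) for all \(s\in J\).

The only other fact about \(W\) that we need is the lifting property
\cite[Proposition~5.9]{Hum}. In its left-handed form it says that if
\(y\le w\) and \(s\in S\), then \(sy\le w\) or \(sy\le sw\). In
particular,
\begin{equation}\label{lifting}
y<w<sw\quad\text{implies}\quad sy<sw.
\end{equation}

\section{Hecke algebras and \(W\!\)-graphs}\label{hecke}

Put \(\cA=\mathbb Z[q,q^{-1}]\) and \(\cA^+=\mathbb Z[q]\), and let
\(f\mapsto\overline f\) be the automorphism of \(\cA\) that exchanges
\(q\) and~\(q^{-1}\). Anything fixed by a bar map will be called
\textit{invariant}. The invariant elements of \(\cA\) are the integer
combinations of \(1\) and the \(q^n+q^{-n}\) for \(n>0\), so that
\begin{equation}\label{split}
\cA=\{\,g\in\cA\mid\overline g=g\,\}\oplus q\cA^+
\end{equation}
as an abelian group.

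The Hecke algebra \(\cH\) is the \(\cA\)-algebra with generators
\(T_s\), for \(s\in S\), subject to the braid relations and to
\((T_s-q)(T_s+q^{-1})=0\). The bar map extends to a ring involution of
\(\cH\) with \(\overline{T_s}=T_s-q+q^{-1}\). Thus \(T_s-q\) and
\(T_s+q^{-1}\) are both invariant.

Let \(V\) be a set, and suppose that we are given integers
\(\mu(u,v)\) and subsets \(\tau(v)\subseteq S\), for \(u,v\in V\). The
triple \((V,\mu,\tau)\) is a \textit{\(W\!\)-graph} if the formulas
\begin{equation}\label{wgraph}
T_sv=\begin{cases}
-q^{-1}v&\text{if \(s\in\tau(v)\),}\\
qv+\sum_{u\in V,\;s\in\tau(u)}\mu(u,v)u&\text{if \(s\notin\tau(v)\)}
\end{cases}
\end{equation}
define an action of \(\cH\) on the free \(\cA\)-module with
basis~\(V\).

\section{\(W\!\)-graph ideals}\label{ideals}

Let \(\sI\) be a nonempty subset of \(W\) that is closed downwards
under~\(\le_L\), and let \(J\subseteq S\) satisfy
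\(\sI\subseteq D_J\). Each \(w\in\sI\) partitions \(S\) into its
strong ascents, strong descents, weak ascents and weak descents:
\begin{align*}
\SA(w)&=\{\,s\mid w<sw\in\sI\,\},&
\SD(w)&=\{\,s\mid sw<w\,\},\\
\WA(w)&=\{\,s\mid w<sw\in D_J\setminus\sI\,\},&
\WD(w)&=\{\,s\mid w<sw\notin D_J\,\}.
\end{align*}
We put \(\A(w)=\SA(w)\cup\WA(w)\) and \(\D(w)=\SD(w)\cup\WD(w)\). The
strong cases are exactly those in which \(sw\in\sI\), and in these
cases \(s\in\SA(w)\) if and only if \(s\in\SD(sw)\).

\begin{defn}[{\cite[Definition 5.1]{HN}}]\label{def}
We call \(\sI\) a \textit{\(W\!\)-graph ideal} with respect to \(J\)
if there is an \(\cH\)-module \(\sS\), free over \(\cA\) with basis
\((\,b_w\mid w\in\sI\,)\), that has the following two properties.
\begin{itemize}
\item[(i)] There are \(r^s_{y,w}\in q\cA^+\) such that, for all
\(s\in S\) and \(w\in\sI\),
\[
T_sb_w=\begin{cases}
b_{sw}&\text{if \(s\in\SA(w)\),}\\
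b_{sw}+(q-q^{-1})b_w&\text{if \(s\in\SD(w)\),}\\
-q^{-1}b_w&\text{if \(s\in\WD(w)\),}\\
qb_w-\sum_{y\in\sI,\;y<sw}r^s_{y,w}b_y&\text{if \(s\in\WA(w)\).}
\end{cases}
\]
\item[(ii)] There is an \(\cA\)-semilinear involution
\(\alpha\mapsto\overline\alpha\) of \(\sS\) that fixes \(b_1\) and
satisfies \(\overline{h\alpha}=\overline h\,\overline\alpha\) for all
\(h\in\cH\) and \(\alpha\in\sS\).
\end{itemize}
\end{defn}

From now on we fix such \(\sI\), \(J\) and~\(\sS\), and all indices of
summation lie in~\(\sI\). We put \(b_x=0\) for
\(x\in W\setminus\sI\), so that strong and weak cases can be treated
together. Let \(\sS_{<w}\) be the \(\cA\)-span of the \(b_y\) with
\(y<w\), and let \(\sL\) be the \(\cA^+\)-span of all the~\(b_y\). We
write \(\alpha\equiv\beta\) to mean that \(\alpha-\beta\in q\sL\).

\begin{lem}\label{basic}
Let \(s\in S\) and \(w\in\sI\).
\begin{itemize}
\item[(i)] If \(s\in\A(w)\) then \(T_sb_w\equiv b_{sw}\).
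\item[(ii)] If \(s\in\D(w)\) then \(qT_sb_w\equiv-b_w\) and
\((T_s+q^{-1})(b_w-qb_{sw})=0\).
\item[(iii)] If \(s\in\SA(w)\) then
\(T_s\sS_{<w}\subseteq\sS_{<sw}\).
\end{itemize}
\end{lem}

\begin{proof}
Parts (i) and (ii) are read off from Definition~\ref{def}; for a
strong descent, \(T_s+q^{-1}\) sends both \(b_w\) and \(qb_{sw}\) to
\(qb_w+b_{sw}\). For (iii), let \(y\in\sI\) with \(y<w\). Every
\(b_x\) occurring in \(T_sb_y\) has \(x=y\) or \(x\le sy\), and so
\(x<sw\) by~\eqref{lifting}.
\end{proof}

By (i) and (ii), the operator \(qT_s\) preserves \(\sL\), hence also
\(q\sL\), and it acts diagonally on \(\sL/q\sL\): whenever
\(\alpha\equiv b_w\) we have
\begin{equation}\label{modq}
qT_s\alpha\equiv\begin{cases}
-\alpha&\text{if \(s\in\D(w)\),}\\
0&\text{if \(s\in\A(w)\).}
\end{cases}
\end{equation}

\section{Constructing the \(W\!\)-graph}\label{construction}

Everything rests on the following observation.

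\begin{lem}\label{zero}
Let \((e_i)\) be a linearly independent family of invariant elements
of~\(\sS\). If a finite sum \(\sum f_ie_i\) with all
\(f_i\in q\cA^+\) is invariant, then every \(f_i\) is zero.
\end{lem}

\begin{proof}
Each \(f_i\) is invariant, so \eqref{split} applies.
\end{proof}

\begin{lem}\label{basis}
There is a unique basis \(C=(\,c_w\mid w\in\sI\,)\) of \(\sS\),
consisting of invariant elements, such that for all \(w\in\sI\)
\begin{equation}\label{expansion}
b_w=c_w+q\sum_{y<w}q_{y,w}c_y\qquad\text{with \(q_{y,w}\in\cA^+\).}
\end{equation}
Moreover, \(c_w\equiv b_w\), and \(0\) is the only invariant element
of~\(q\sL\).
\end{lem}

\begin{proof}
Put \(c_1=b_1\). Let \(w\ne1\), and suppose that \(c_y\) has been
found for all \(y<w\); by \eqref{expansion} these elements
span~\(\sS_{<w}\). Write \(w=su\) with \(s\in\SA(u)\). Since
\(c_u\in b_u+\sS_{<u}\), Lemma~\ref{basic}\,(iii) shows that
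\((T_s-q)c_u\in b_w+\sS_{<w}\). Hence, by \eqref{split},
\[
b_w=(T_s-q)c_u+\sum_{y<w}(g_y+q\,q_{y,w})c_y
\]
with \(g_y\in\cA\) invariant and \(q_{y,w}\in\cA^+\). The element
\(c_w=(T_s-q)c_u+\sum_{y<w}g_yc_y\) is invariant and
satisfies~\eqref{expansion}.

Since \eqref{expansion} is unitriangular, any family satisfying it is
an \(\cA^+\)-basis of \(\sL\) with \(c_w\equiv b_w\).
Lemma~\ref{zero} now shows that \(q\sL\) has no nonzero invariant
element, and uniqueness follows.
\end{proof}

Let \(\mu_{y,w}\) be the constant term of~\(q_{y,w}\), and let
\(\cR(s,w)\) be the set of \(y\in\sI\) such that \(y<w\) and
\(s\in\D(y)\). We put \(c_x=0\) for \(x\in W\setminus\sI\).

\begin{lem}\label{ascent}
If \(s\in\A(w)\) then
\((T_s-q)c_w=c_{sw}+\sum_{y\in\cR(s,w)}\mu_{y,w}c_y\).
\end{lem}

\begin{proof}
By \eqref{expansion}, Lemma~\ref{basic}\,(i) and \eqref{modq},
\[
(T_s-q)c_w\equiv T_sc_w
=T_sb_w-\sum_{y<w}q_{y,w}\,(qT_sc_y)
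\equiv c_{sw}+\sum_{y\in\cR(s,w)}\mu_{y,w}c_y.
\]
The first and last expressions are invariant, so they are equal by
Lemma~\ref{basis}.
\end{proof}

\begin{lem}\label{descent}
If \(s\in\D(w)\) then \((T_s+q^{-1})c_w=0\). Moreover, if \(y<w\) and
\(s\in\A(y)\), then \(\mu_{y,w}\) is \(1\) when \(y=sw\) and \(0\)
otherwise.
\end{lem}

\begin{proof}
The elements \(e_y=(T_s+q^{-1})c_y\) are invariant. Those with
\(s\in\A(y)\) satisfy \(qe_y\equiv c_y\), by \eqref{modq}, and are
therefore linearly independent: a nontrivial relation, scaled by a
suitable power of~\(q\), would give one between the \(c_y\) in
\(\sL/q\sL\).

By induction on \(l(w)\) we may assume that \(e_y=0\) for all
\(y\in\cR(s,w)\). Since either \(sw<w\) or \(b_{sw}=0\), we can use
\eqref{expansion} to write
\begin{equation}\label{eigenvector}
b_w-qb_{sw}=c_w+q\sum_{y<w}f_yc_y\qquad\text{with \(f_y\in\cA^+\).}
\end{equation}
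The left side is annihilated by \(T_s+q^{-1}\), by
Lemma~\ref{basic}\,(ii), and so
\[
e_w=-\sum_{y<w,\;s\in\A(y)}qf_y\,e_y.
\]
By Lemma~\ref{zero} every \(f_y\) in this sum is zero, whence
\(e_w=0\). The second assertion follows too, because
\(b_{sw}\equiv c_{sw}\) shows that the constant term of \(f_y\) in
\eqref{eigenvector} is \(\mu_{y,w}-1\) when \(y=sw\) and \(\mu_{y,w}\)
otherwise.
\end{proof}

Define \(\tau(c_w)=\D(w)\), and define
\(\mu(c_y,c_w)=\mu(c_w,c_y)=\mu_{y,w}\) for \(y<w\), with \(\mu=0\) on
all other pairs. We can now prove the theorem of Howlett and Nguyen.

\begin{thr}\label{main}
For all \(s\in S\) and \(w\in\sI\),
\[
T_sc_w=\begin{cases}
-q^{-1}c_w&\text{if \(s\in\D(w)\),}\\
qc_w+\sum_{y\in\cR(s,w)}\mu_{y,w}c_y&\text{if \(s\in\WA(w)\),}\\
qc_w+c_{sw}+\sum_{y\in\cR(s,w)}\mu_{y,w}c_y&\text{if \(s\in\SA(w)\).}
\end{cases}
\]
Furthermore, \((C,\mu,\tau)\) is a \(W\!\)-graph, and the module it
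defines is~\(\sS\).
\end{thr}

\begin{proof}
The formulas are Lemmas~\ref{ascent} and~\ref{descent}. To compare
them with \eqref{wgraph}, let \(s\in\A(w)\), and consider the sum of
\(\mu(c_y,c_w)c_y\) over all \(y\in\sI\) with \(s\in\D(y)\). The terms
with \(y<w\) give the sum over \(\cR(s,w)\). If \(y>w\) then, by
Lemma~\ref{descent} with \(y\) and \(w\) interchanged,
\(\mu(c_y,c_w)\) is \(1\) when \(y=sw\) and \(0\) otherwise. So these
terms give \(c_{sw}\) if \(s\in\SA(w)\), and nothing if
\(s\in\WA(w)\). All other terms are zero.
\end{proof}

It remains to derive the recursion. We take \(q_{y,w}\) and
\(\mu_{y,w}\) to be zero unless \(y,w\in\sI\) and \(y<w\).

\begin{cor}\label{recursion}
Let \(s\in\SA(w)\). Then \(q_{w,sw}=1\), and for every other
\(y\in\sI\) with \(y<sw\),
\[
q_{y,sw}=\begin{cases}
q\,q_{y,w}&\text{if \(s\in\A(y)\),}\\
-q^{-1}(q_{y,w}-\mu_{y,w})+q_{sy,w}+\sum_x\mu_{y,x}q_{x,w}
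&\text{if \(s\in\D(y)\),}
\end{cases}
\]
where \(x\) satisfies \(y<x<w\) and \(s\in\A(x)\), and the term
\(q_{sy,w}\) is zero if \(s\in\WD(y)\). In particular the
\(W\!\)-graph, and hence \(\sS\) up to isomorphism, depends only on
\(\sI\) and~\(J\).
\end{cor}

\begin{proof}
Let \(y<sw\). Since \(b_{sw}=T_sb_w\), we see from \eqref{expansion}
that \(q\,q_{y,sw}\) is the coefficient of \(c_y\) in
\[
T_sc_w+q\sum_{x<w}q_{x,w}T_sc_x,
\]
which we evaluate by Theorem~\ref{main}. If \(s\in\A(y)\) then \(c_y\)
occurs in \(T_sc_x\) only for \(x=y\), and then with
coefficient~\(q\). Thus \(q\,q_{y,sw}\) is \(q\) if \(y=w\), and
\(q^2q_{y,w}\) otherwise. If \(s\in\D(y)\) then \(T_sc_w\) contributes
\(\mu_{y,w}\), the term \(x=y\) contributes \(-q_{y,w}\), and the
terms with \(s\in\A(x)\) contribute
\(q\,q_{sy,w}+q\sum_x\mu_{y,x}q_{x,w}\). Dividing by \(q\) gives the
formulas. They determine all the \(q_{y,w}\) by induction on \(l(w)\),
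and they do not involve the~\(r^s_{y,w}\).
\end{proof}

\section{Comparison with earlier proofs}\label{earlier}

Lemma~\ref{basis}, Theorem~\ref{main} and Corollary~\ref{recursion}
together contain Lemma~7.2, Theorem~7.3, Corollary~7.4 and Theorem~7.6
of~\cite{HN}. (The last of these is quoted as Theorem~7.5 in \cite{Ng}
and~\cite{HN2}.)

Several of our ingredients are standard. The device in
Lemma~\ref{basis}, of correcting \((T_s-q)c_u\) by lower terms, goes
back to \cite{KL}. Soergel \cite[Theorems 2.1 and 3.1]{Soe} gave it a
particularly short form for the regular and parabolic modules, and
Marberg \cite[Section~3.2]{Mar} notes that it adapts to quasiparabolic
sets. Here it removes the need to study the elements
\(\overline{b_w}\). Lemma~\ref{zero} is the usual uniqueness principle
for canonical bases; see \cite[Chapter~5]{Lus}, and
\cite[Section~2]{Hahn} for a functorial version. Its use in
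Lemma~\ref{ascent} follows the pattern of \cite{Soe} and
\cite[Chapter~6]{Lus}. Working modulo \(q\sL\) avoids the inductive
expansions of the two ascent cases in~\cite{HN}.

The chief difference lies in Lemma~\ref{descent}. The classical way to
handle a descent, followed in \cite{HN} for strong descents, is to
express \(c_w\) in terms of \((T_s-q)c_{sw}\). This is not available
for a weak descent, and it does not itself give the assertion
about~\(\mu_{y,w}\). For weak descents Howlett and Nguyen apply
\(T_s+q^{-1}\) to the expansion of \(b_w\), and then use the ascent
and descent formulas for shorter elements. Our argument grew out of
theirs. Replacing \(b_w\) by \(b_w-qb_{sw}\) makes it cover every
descent, and \eqref{modq} frees it from the ascent formula. The
constant terms in \eqref{eigenvector} then supply the assertion
about~\(\mu_{y,w}\), for which \cite{HN} needs the recursion. The
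eigenvectors \(b_w-qb_{sw}\) themselves are well known; they appear in
\cite[Section~4]{HN2}, where they are used to constrain
the~\(r^s_{y,w}\).

\end{document}
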